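# Periodically driven Aubry-André model with staggered or uniform hopping: critical frequency, bounds on localization and windows of re-entrant localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact Floquet eigenstates of an Aubry-André chain with potential strength $V_0$ and wave number $2\pi\beta$. The hopping has a static part $\gamma$, either staggered or uniform, and a uniform part which oscillates with amplitude $a$ and frequency $\omega$, either sinusoidally or as a square pulse. We assume $\omega\gg V_0,|\gamma|$, but $a/\omega$ need not be small. For typical phases of the potential, we prove that localization is governed by a critical frequency $\omega_c$ which is independent of $V_0$ and $\gamma$. Above $\omega_c$, the inverse localization length of every eigenstate is asymptotically at most $\operatorname{arccosh}(\omega/\omega_c)$, however large $V_0/|\gamma|$ is, and a band of localized states attains this value. Below $\omega_c$, for almost every $a/\omega$, all localization lengths exceed a stretched exponential of $\omega/(V_0+|\gamma|)$. For small $\gamma$, localization nevertheless returns in narrow windows at $\omega\simeq\omega_c|\sin 2\pi l\beta|$ with $l$ odd. The number of windows grows without bound as $V_0/a\to0$, and first-order Floquet perturbation theory misses all of them.

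## I. INTRODUCTION

Periodic driving is widely used to produce effective Hamiltonians which are hard to build statically [1]. Quasiperiodic chains are a natural testing ground, since the Aubry-André model has a sharp localization transition already in one dimension [2,3]. An oscillating force or a shaken potential can move this transition by rescaling a parameter with a Bessel function [4,5], and exact mobility edges of such rescaled high-frequency Hamiltonians have been found recently [6]. For random chains, localization is known to survive suitable driving [7,8].

Driving the hopping amplitude gives a richer picture. Sarkar, Ghosh, Sen and Sengupta [9] studied a hopping with zero mean. They numerically found a delocalization transition, multifractal states below it, and a narrow range of frequencies where localized states reappear. Aditya, Sengupta and Sen [10] added a static staggered or uniform hopping and found four phases and re-entrant transitions. Both works use finite chains and first-order Floquet perturbation theory (FPT). To our knowledge, no bound on the localization length and no statement about re-entrance has been proved for the exact Floquet operator of this model.

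We will borrow several ideas from static chains. Zeros of a quasiperiodic hopping are known to produce critical states [11,12], and the effect of weak long-range couplings on such states has been examined in Ref. [13]. Complexifying the phase is the basic tool of Avila's global theory [14]. Two-dimensional spaces of slowly growing solutions of long-range operators were used in Ref. [15], and eliminating non-resonant sites by a Schur complement is standard [16]. The localization theorem of Refs. [17,18] is our main outside input.

The paper is arranged as follows. Section II defines the model, states the results and reduces the Floquet problem exactly to a static chain in momentum space. Section III studies the solutions of that chain. Section IV derives upper bounds on the inverse localization length. Section V establishes the localized phases, and Sec. VI compares the results with earlier numerics.

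In brief, we find that the drive sets a minimum localization length which no increase of $V_0/|\gamma|$ can overcome. This length diverges at a frequency $\omega_c$, where the dressed hopping in momentum space acquires real zeros. Below $\omega_c$, these zeros can annihilate in pairs through virtual absorption and emission of drive quanta. This gives arbitrarily many windows of re-entrant localization, whose positions we obtain in closed form.

## II. MODEL HAMILTONIAN AND EXACT REDUCTION

### A. Model and statement of results

On the infinite chain, we consider

$$H(t)=\sum_j\Big[(f(t)+\gamma_j)(d_j^\dagger d_{j+1}+{\rm H.c.})+V_0\cos(\alpha j+\phi)\,d_j^\dagger d_j\Big].\tag{1}$$

Here $V_0>0$, $\alpha=2\pi\beta$ and $\beta=(\sqrt5-1)/2$. The static hopping is $\gamma_j=(-1)^j\gamma$ (staggered) or $\gamma_j=\gamma$ (uniform). The drive is $f=a\cos\omega t$ or $f=a\,{\rm sgn}(\cos\omega t)$, with period $T=2\pi/\omega$. Apart from the origin of time and the phase $\phi$, this is the model of Ref. [10]. We denote its Floquet operator by $U$ and define

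$$\omega_c=\begin{cases}2a\sin\pi\beta&\text{(square pulse)},\\ (4a/j_1)\sin\pi\beta&\text{(sinusoidal)},\end{cases}\tag{2}$$

where $j_1\simeq2.405$ is the first zero of $J_0$. We also set

$$r=\frac{\omega_c}{\omega},\qquad \epsilon=\frac{V_0}{2\omega},\qquad \lambda=\frac{V_0+|\gamma|}{\omega}.$$

Let $\kappa_*=\operatorname{arccosh}(1/r)$ for $r<1$ and $\kappa_*=0$ for $r\ge1$. The inverse localization length of a normalizable eigenstate is

$$\kappa=\liminf_{|j|\to\infty}\frac{-\ln|\psi_j|}{|j|}.$$

We call $\phi$ *non-resonant* if $2\phi\notin\alpha\mathbb Z+2\pi\mathbb Z$. We call it *Diophantine* if the distance from $2\phi-m\alpha$ to $2\pi\mathbb Z$ is bounded below by a constant times a negative power of $1+|m|$. Almost every $\phi$ has both properties. The letter $K$ denotes positive constants which may depend on $r$, on $l$ below, and on the complex strip being used, but not on $\epsilon$, $\gamma$, $\phi$ or the quasienergy $E$.

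The following statements hold for both drives and both kinds of static hopping.

**(i)** Fix $r>0$. For sufficiently small $\lambda$, any ratio $V_0/\gamma$ and any non-resonant $\phi$, every normalizable eigenstate of $U$ has
$$\kappa\le\kappa_*+K\lambda^{1/4}.$$

**(ii)** For almost every $r>1$, under the same conditions,
$$\kappa\le\exp(-\lambda^{-1/8}/K).$$

**(iii)** Fix $r<1$ and $0<y<\kappa_*$. There is an $\eta>0$ such that the following holds for $\lambda\le\eta$, $|\gamma|\le\eta V_0/4$ and Diophantine $\phi$. The spectrum in $|E|<\eta V_0$ is non-empty and pure point, and all its eigenstates have $\kappa\ge y$.

**(iv)** Let $l\ge1$ be odd, with $|\sin l\alpha|>1/2$. For sufficiently small $V_0/a$, there is an interval of frequencies of length at least $\omega_c\epsilon^l/K$ around
$$\omega_l=\omega_c|\sin l\alpha|\,[1+O(\epsilon^2)]$$
on which the conclusion of (iii) holds with $y=\epsilon^l/K$. Again $|\gamma|\le\eta V_0/4$ and $\phi$ is Diophantine, but $\eta>0$ may now depend on $l$ and $V_0/a$.

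### B. Reduction to a static chain

A Floquet state has the form $e^{-iEt}\psi(t)$ with $\psi$ periodic. In the frame rotating with the driven hopping, the Hamiltonian has norm at most $V_0+2|\gamma|$. We may therefore take $|E|\le2\lambda\omega$. Since $H(t)$ is bounded on exponentially weighted spaces, $\kappa$ is the same at all times. It equals the half-width of the largest strip in which $\hat\psi(k,t)=\sum_j\psi_j(t)e^{ijk}$ is analytic.

The drive multiplies $\hat\psi$ by $2f\cos k$, and the potential acts as

$$\frac{V_0}{2}\big[e^{i\phi}\hat\psi(k+\alpha)+e^{-i\phi}\hat\psi(k-\alpha)\big].$$

A uniform static hopping multiplies by $2\gamma\cos k$. A staggered one gives $2i\gamma\sin k\,\hat\psi(k+\pi)$, and we first remove this shift of $k$.

Let $\Theta$ shift time by $T/2$, and let $\mathcal G\hat\psi(k,t)=\hat\psi(k+\pi,t+T/2)$. Then $\mathcal G^2=1$, and $\mathcal G$ commutes with $\partial_t$, the drive and the potential. It anticommutes with the staggered term $2i\gamma\sin k\,\mathcal G\Theta$. Conjugation by $Z=(1+i\mathcal G)/\sqrt2$ therefore turns that term into $2\gamma\sin k\,\Theta$ and changes nothing else. In real space $\mathcal G=(-1)^j\Theta$, so $Z$ preserves decay rates. For uniform hopping we take $Z=1$.

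We now write $Z\hat\psi=e^{-2iF\cos k}\Phi$, where $F(t)=\int_0^tf$. We use the variables $\tau=\omega t$, $x=k+\alpha/2$ and $x_n=x+n\alpha$, and set $\Phi_n=e^{in\phi}\Phi(x_n,\tau)$. The Floquet equation becomes

$$i\partial_\tau\Phi_n=(\mathcal V\Phi)_n\equiv\epsilon\,(C_n\Phi_{n+1}+C_{n-1}^{-1}\Phi_{n-1})+\frac{w_n-E}{\omega}\,\Phi_n,\tag{3}$$

with $C_n=e^{ir\sigma(\tau)\sin x_n}$. Here $\sigma=j_1\sin\tau$ for sinusoidal driving, and $\sigma$ is the odd triangular wave of height $\pi$ for the square pulse. The operator $w_n$ is $2\gamma\cos k$ or $2\gamma\sin k\,e^{4iF\cos k}\Theta$, evaluated at $k=x_n-\alpha/2$. We refer to the pair $(n,n+1)$ as bond $n$.

Let $P$ be the time average, $Q=1-P$, and $R=(i\partial_\tau)^{-1}Q$. We have $\|R\|=1$, and $\|\mathcal V\|\le K\lambda$ in any fixed strip of complex $x$. Put $u_n=P\Phi_n=e^{in\phi}u(x_n)$. For small $\lambda$, Eq. (3) is equivalent to $\Phi=(1-R\mathcal V)^{-1}u$ together with

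$$h(x)u=0,\qquad h=\frac1\epsilon\sum_{p\ge0}P\mathcal V(R\mathcal V)^pP.\tag{4}$$

The series converges, so no approximation has been made. The functions $u$ and $\hat\psi$ are analytic in the same strip, as long as it lies within the fixed one.

The matrix elements $h_{n,n+m}=h_m(x_n)$ are analytic and $2\pi$-periodic. An element of range $m$ requires at least $|m|$ hops. Hence

$$h_1=c+O(\lambda),\qquad h_0=O(\lambda/\epsilon),\qquad |h_{\pm m}|\le K(K\epsilon)^{m-1}\quad(m\ge1).\tag{5}$$

The dressed hopping is

$$c(x)=g(r\sin x),\qquad g(s)=\frac{\sin\pi s}{\pi s}\ \ \text{or}\ \ J_0(j_1s).\tag{6}$$

All zeros $\pm s_i$ of $g$ are real and simple, with $s_1=1$ and $s_2\ge2$. The zeros of $c$ are thus at most double, and the nearest ones lie at a distance $\kappa_*$ from the real axis. We write $c_n=c(x_n)$.

We will need the following symmetries. For real $x$, both $\mathcal V$ and $R$ are Hermitian and commute with $\Phi(\tau)\to\overline{\Phi(-\tau)}$. Thus $h$ is real and symmetric, and $h^t=h$ also for complex $x$.

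If $\gamma=E=0$, the reflection $\tau\to\pi-\tau$ preserves $\mathcal V$ and reverses $R$. Only even $p$ then contribute to Eq. (4), so $h$ has only odd ranges and $h_1=c+O(\epsilon^2)$. In this case conjugation by $\Theta$ also gives $h(x+\pi)=h(x)$.

First-order FPT keeps only $p=0$, which gives a tridiagonal matrix with hopping $c$. For $r\ge1$ and non-resonant $\phi$ it has no normalizable eigenstates, by the argument of Ref. [11]. Indeed, the Wronskian $c\Delta$ would be constant, with $\Delta$ the integrable function in Eq. (13) below. Since $1/c$ is not integrable, $\Delta$ would vanish, which forces $\phi$ to be resonant. The states in (iv) are therefore entirely an effect of higher orders.

## III. SOLUTIONS OF THE REDUCED EQUATION

### A. Regular points

Choose $\rho>1$ with $\epsilon\rho\ll1$. Let $X_+$, $X_-$ and $X$ be the spaces of sequences for which $\rho^{-n}u_n$, $\rho^{n}u_n$ and $\rho^{-|n|}u_n$, respectively, are square summable. We call $x$ *regular* if

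(a) $h(x)$ has a bounded inverse $G$ on $X_+$, and

(b) the kernel of $h(x)$ in $X$ is two-dimensional.

By (a), $G^t$ inverts $h$ on $X_-$. Let $\chi$ project onto the sites $n\ge1$, and define

$$\Gamma=G-G^t,\qquad \Pi=\Gamma[h,\chi],\qquad W(u,v)=u^t[h,\chi]v.\tag{7}$$

These make sense because $[h,\chi]$ maps $X$ into $X_+\cap X_-$. Adding the identities $Gh\chi=\chi$ and $G^th(1-\chi)=1-\chi$ gives

$$1-\Pi=[G\chi+G^t(1-\chi)]\,h.\tag{8}$$

Since $h\Gamma=0$, the operator $\Pi$ is a projection onto the kernel. It is analytic in $x$ and real for real $x$. The rank of a continuous projection is locally constant, so regularity is stable under small changes of $x$ and $h$.

The shift $(Su)_n=u_{n+1}$ maps the kernel at $x$ onto the kernel at $x+\alpha$. It preserves the antisymmetric form $W$, because moving the cut by one site changes $W$ by $\pm[u_1(hv)_1-v_1(hu)_1]$.

Let $u,v$ span the kernel at a regular point. The matrix $\Gamma$ is antisymmetric and its columns lie in the kernel, so it is a multiple of $vu^t-uv^t$. The relation $\Pi v=v$ fixes the multiple:

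$$v_nu_{n'}-u_nv_{n'}=W(u,v)\,\Gamma_{nn'}.\tag{9}$$

In particular $W(u,v)\ne0$. By bilinearity, Eq. (9) holds for any two elements of the kernel.

### B. Elimination of strong bonds

Unless stated otherwise, we take $\rho=\lambda^{1/2}/\epsilon$. Condition (a) says that the matrix

$$\mathcal T_{nn'}=\rho^{\,n'-n}h_{n,n'+1},$$

whose indices label bonds, is invertible on $\ell^2$. In that case

$$\Gamma_{10}=(\mathcal T^{-1})_{00}-\rho^{-2}(\mathcal T^{-1})_{-1,1}.\tag{10}$$

Equation (5) and $\rho^{-2}\le\lambda$ give

$$\mathcal T_{nn}=c_n+O(\lambda),\qquad |\mathcal T_{nn'}|\le(K\lambda^{1/2})^{|n-n'|}\quad(n\ne n').\tag{11}$$

Suppose the bonds are divided into weak ones and strong ones, the latter having $|c_n|\ge\delta\gg\lambda^{1/2}$. Suppose also that each weak bond lies within a distance $N$ of a *center*, and that centers are more than $4N+2$ apart. The Schur complement of $\mathcal T$ onto the weak bonds is a sum over paths through strong bonds,

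$$\mathcal T_{nn'}+\sum_{q\ge1}(-1)^q\sum\frac{\mathcal T_{nn_1}\mathcal T_{n_1n_2}\cdots\mathcal T_{n_qn'}}{\mathcal T_{n_1n_1}\cdots\mathcal T_{n_qn_q}},\tag{12}$$

where consecutive indices are different. There are at most $3^L$ paths of total length $L$ from a given bond. Together they contribute at most $\theta^L$, where $\theta=K\lambda^{1/2}/\delta\ll1$.

For each center, let $\Sigma$ be the same sum restricted to the block of $4N+1$ bonds around it. A path leaving a block has $L>N$. The full Schur complement is therefore $\bigoplus\Sigma+O(\theta^N)$ in operator norm.

It follows that *$x$ is regular if $\|\Sigma^{-1}\|\le\theta^{-N/2}$ for every center.* Condition (a) is immediate. To check (b), move the origin so that bond 0 lies outside all blocks, and prescribe $u_0$ and $u_1$. To bond $n\ge1$ attach the equation at site $n$ and the unknown $u_{n+1}$. To bond $n\le-1$ attach the equation at site $n+1$ and the unknown $u_n$. Divide equations and unknowns by $\rho^{|n|}$.

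The resulting matrix equals $\mathcal T$ on the right of the origin and $\mathcal T^t$ on the left. By Eq. (5), its elements joining the two sides also obey Eq. (11). It is thus invertible by the same argument, and each pair $u_0,u_1$ extends to exactly one solution in $X$. If there are no weak bonds, a Neumann series gives both (a) and (b).

## IV. UPPER BOUNDS ON THE INVERSE LOCALIZATION LENGTH

Suppose that an eigenstate has $\kappa>y>0$, and that all points of the lines ${\rm Im}\,x=\pm y$ are regular. With $u^*(x)=\overline{u(\bar x)}$, the sequences

$$u_n^+=e^{in\phi}u(x_n),\qquad u_n^-=e^{-in\phi}u^*(x_n)$$

are bounded solutions of Eq. (4) throughout the strip between the lines. The function $W_0=W(u^-,u^+)$ is analytic and invariant under $x\to x+\alpha$, so it is constant. On the two lines, Eq. (9) gives

$$\Delta(x)\equiv e^{i\phi}u(x+\alpha)u^*(x)-e^{-i\phi}u^*(x+\alpha)u(x)=W_0\,\Gamma_{10}(x).\tag{13}$$

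If $W_0=0$, then $\Delta$ vanishes identically. On the real axis $u/u^*$ is then an eigenfunction of the rotation by $\alpha$ with eigenvalue $e^{-2i\phi}$, so $\phi$ is resonant.

For non-resonant $\phi$, we conclude that $\Gamma_{10}$ *continues from the two lines to a periodic analytic function in the whole strip*, namely $\Delta/W_0$. Both bounds follow by contradicting this.

### A. Arbitrary drive strength

Take $y=\kappa_*+A\lambda^{1/4}$. The zeros of $c$ are at most double, so $|c|\ge A^2\lambda^{1/2}/K$ on the two lines. For a large enough constant $A$, Eq. (11) gives

$$\|\mathcal T-{\rm diag}(c_n)\|\le\tfrac14\min|c|.$$

The lines are then regular, and Eq. (10) gives $|c\,\Gamma_{10}-1|\le\frac13+O(\lambda^{1/2})<1$ on them. By the maximum principle, $|c\Delta/W_0-1|<1$ throughout the strip. This is impossible at a zero of $c$, and the strip contains one. This proves (i).

### B. Non-resonant frequencies below $\omega_c$

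Let $r>1$ differ from all the $s_i$, so that the real zeros $z_i$ of $c$ are simple. For almost every such $r$,

$${\rm dist}(z_i-z_j-m\alpha,\,2\pi\mathbb Z)\ge\frac1{Km^2}\qquad(m\ne0).\tag{14}$$

Some of the differences $z_i-z_j$ are identically $0$ or $\pi$, and Eq. (14) is then a property of the golden mean. The others are non-constant analytic functions of $r$, to which the Borel-Cantelli lemma applies.

Call a bond weak if $x_n$ lies within $\delta_0=\lambda^{1/4}$ of a zero, and let it be its own center. By Eq. (14) we can choose $N\simeq\lambda^{-1/8}/K$ with the following property: if one bond is within $2\delta_0$ of a zero, all other bonds within a distance $4N+2$ are strong. Both $\delta$ and $\theta$ are of order $\lambda^{1/4}$.

Each $\Sigma$ is now a scalar analytic function on the disk $|x-z_i|<2\delta_0$. It is real on the real axis and equals $c+O(\lambda^{3/4})$. By Cauchy's estimate it has a single zero $\tilde z_i=z_i+O(\lambda^{3/4})$, which must be real, and

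$$\Sigma(x)=c'(z_i)(x-\tilde z_i)[1+O(\delta_0)]\qquad(|x-z_i|\le\delta_0).$$

Take $y=e^{-N}$. On the two lines $|\Sigma|\ge y/K\gg\theta^{N/2}$. They are therefore regular, and $\|\mathcal T^{-1}\|=O(1/y)$.

Fix one zero and drop its index. On the two lines, Eq. (10) shows that $\Gamma_{10}=O(1/y)$ everywhere and that

$$\Gamma_{10}(x)=\frac1{c'(z)(x-\tilde z)}+o(1/y)\qquad(|x-\tilde z|\le\delta_0/2).\tag{15}$$

Now consider

$$\mathcal F(x)=y^2\,\frac{(x-\tilde z)\Delta(x)/W_0-1/c'(z)}{(x-\tilde z+2iy)^2}.$$

This is analytic in the strip and vanishes at infinity. On the boundary, $|x-\tilde z+2iy|\ge|x-\tilde z|\ge y$. Hence $\mathcal F=o(1)$ on the part covered by Eq. (15), and $\mathcal F=O(y/\delta_0)=o(1)$ on the rest. But $\mathcal F(\tilde z)=1/[4c'(z)]$, which contradicts the maximum principle for small $\lambda$. Thus $\kappa\le e^{-N}$, proving (ii).

## V. LOCALIZED PHASES

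### A. A criterion for localization

Let $h^0$ have the symmetries found above for $\gamma=E=0$. Suppose that it is regular throughout $|{\rm Im}\,x|\le y_0$, and let $0<y<y_0$. Consider any quasienergy whose matrix $h$ is sufficiently close to $h^0$, in the sense that

$$\sum_m(1+|m|)\,\rho^{|m|}\sup|h_m-h^0_m|$$

is small. We claim that, for Diophantine $\phi$, *every solution of the Floquet equation with $\sum_j|\psi_j|^2/(1+j^2)<\infty$ has $\kappa\ge y$.* The proof has four steps, in which the strip is narrowed by arbitrarily small amounts.

*Step 1: a basis for $h^0$.* Since $h^0$ has only odd ranges, its kernel splits into solutions supported on even and on odd sites. The shift exchanges the two parts, so each has dimension one.

The even solutions form a holomorphic line bundle over the strip modulo $\pi$, which is an annulus. Such bundles are trivial [19], so there is a nowhere vanishing analytic section $\mathbf p(x)$. We have $\mathbf p^*=\mu\mathbf p$ with $|\mu|=1$ on the real axis. Replacing $\mathbf p$ by $\sqrt\mu\,\mathbf p$ makes it real on that axis and $2\pi$-periodic.

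Let $\mathbf q(x)=S\mathbf p(x-\alpha)$. By Eq. (9), $W(\mathbf p,\mathbf q)$ has no zeros. Multiplying $\mathbf p$ by $e^{\nu(x)}$ multiplies it by $e^{\nu(x)+\nu(x-\alpha)}$. Since $|1+e^{im\alpha}|\ge1/(K|m|)$, a Fourier series gives a real analytic $\nu$ for which $W(\mathbf p,\mathbf q)=\pm1$. The invariance of $W$ then yields

$$S\mathbf p(x)=\mathbf q(x+\alpha),\qquad S\mathbf q(x)=-\mathbf p(x+\alpha)+v(x)\,\mathbf q(x+\alpha),\tag{16}$$

with $v=0$ by parity.

*Step 2: a basis for $h$.* Apply the projection $\Pi$ of $h$ to $\mathbf p$, define $\mathbf q$ as before, and repeat the normalization, now with a small $\nu$. Equation (16) holds again. The function $v$ is real on the real axis, analytic in the strip, and uniformly small there.

*Step 3: exponential decay.* The given $\psi$ has a Fourier transform in the Sobolev space $H^{-1}$. The operations in Sec. II B are bounded on this space. We thus obtain an $X$-valued distribution $\mathbf u(x)$ with

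$$h\mathbf u=0,\qquad S\mathbf u(x)=e^{i\phi}\mathbf u(x+\alpha).$$

Define $\xi(x)=W(\mathbf p(x),\mathbf u(x))$, which also lies in $H^{-1}$. The invariance of $W$ gives $W(\mathbf q,\mathbf u)=e^{-i\phi}\xi(x-\alpha)$. Equations (8), (9) and (16) then give

$$\mathbf u(x)=\pm\big[\xi(x)\mathbf q(x)-e^{-i\phi}\xi(x-\alpha)\mathbf p(x)\big],\tag{17}$$

$$e^{i\phi}\xi(x+\alpha)+e^{-i\phi}\xi(x-\alpha)=v(x)\xi(x).\tag{18}$$

In terms of Fourier coefficients, Eq. (18) reads

$$2\cos(\phi+j\alpha)\,\xi_j=\sum_mv_m\xi_{j-m}.\tag{19}$$

We use the following consequence of Theorem 5.1 of Avila and Jitomirskaya [18], which builds on Ref. [17]. Let $\beta$ and $\phi$ be Diophantine. Let $v$ be real analytic and, in a strip, smaller than a constant depending only on the width of the strip. Then every solution of Eq. (19) with $\xi_0=1$ and $|\xi_j|\le1+|j|$ decays exponentially.

Our solution has $\xi_j=o(|j|)$. Moving the origin to a maximum of $|\xi_j|/(1+|j|)$ and rescaling gives the required normalization. Thus $\xi$ is analytic in a strip of some maximal half-width $\kappa_0>0$.

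*Step 4: the decay rate.* Nearly optimal rates are known in related settings [20], and here a short argument suffices. Let $|v|\le\eta_0$ for $|{\rm Im}\,x|\le y_1$, where $y<y_1<y_0$, and suppose $\kappa_0<y_1$.

Let $M_n(x)$ be the $n$-step transfer matrix built from $\left(\begin{smallmatrix}v&-1\\1&0\end{smallmatrix}\right)$, so that $\|M_n\|\le e^{\eta_0n}$ in the strip. Put $\Xi(x)=(\xi(x),e^{-i\phi}\xi(x-\alpha))^t$ and $B=(\Xi,\Xi^*)$. As in Sec. IV, $\det B$ is a non-zero constant. With $\Lambda_j=e^{i(\phi+j\alpha)}$,

$$M_nB=\Big(\sum_j\Xi_je^{ijx}\Lambda_j^n,\ \sum_j\bar\Xi_je^{-ijx}\bar\Lambda_j^n\Big).$$

Let $\sum_np_nz^n$ be the polynomial of degree $4N+1$ which equals 1 at $\Lambda_0$ and vanishes at all the other points $\Lambda_j,\bar\Lambda_j$ with $|j|\le N$. Its coefficients are at most $e^{o(N)}$.

To see this, write it in Lagrange form. The nodes are equidistributed and $\ln|z-e^{i\vartheta}|$ has zero mean for $|z|=1$, so the numerator is at most $e^{o(N)}$ on the unit circle. The denominator is at least $e^{-o(N)}$. Indeed, each of the two families of nodes has spacing at least $1/(KN)$, and the nearest node is only polynomially close to $\Lambda_0$.

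Hence $Y_N=\sum_np_nM_n$ is at most $e^{4\eta_0N+o(N)}$ in the strip. On the real axis it converges to $(\Xi_0,0)B^{-1}$, with an error $e^{-\kappa_0N+o(N)}$. By the three-lines theorem applied to $Y_{N+1}-Y_N$, it converges for

$$|{\rm Im}\,x|<\frac{y_1\kappa_0}{\kappa_0+4\eta_0}.$$

The limit contains the components of $\Xi^*$, so $\kappa_0$ is at least this large. This means $\kappa_0\ge y_1-4\eta_0$, which exceeds $y$ for small $\eta_0$. Equation (17) completes the proof of the claim.

Solutions with $\sum_j|\psi_j|^2/(1+j^2)<\infty$ exist for spectrally almost every quasienergy [21]. The spectrum is therefore pure point on any interval where the criterion applies.

We can also see that there is spectrum near $E=0$. For the exact matrix at $\gamma=E=0$, the section $\mathbf q+i\mathbf p$ gives a normalizable eigenstate at $\phi=\pi/2$. The spectrum does not depend on $\phi$, since $U$ is continuous in $\phi$ and $\phi\to\phi+2\alpha$ is a translation. Switching on $\gamma$ changes $U$ by at most $2|\gamma|T$, so some spectrum remains in $|E|\le\pi|\gamma|$.

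### B. Frequencies above $\omega_c$

Let $r<1$ and $y<y_0<\kappa_*$. Take $h^0$ to be the tridiagonal matrix with hopping $c$ and zero diagonal. Since $c$ has no zeros in the strip, $h^0$ is regular there for a large fixed $\rho$. By Eq. (4),

$$h-h^0=O\big(\lambda+(|\gamma|+|E|)/V_0\big)$$

in the required norm. The criterion proves (iii).

### C. Re-entrant windows below $\omega_c$

We set $\gamma=E=0$ and take $r$ close to $r_l=1/|\sin l\alpha|$, which lies between 1 and $s_2$. At $r=r_l$ the real zeros of $c$ are exactly $\pm l\alpha$ modulo $\pi$. Weak bonds therefore come in pairs, a distance $2l$ apart.

We call bond $n$ a center if $|x_n|<\delta_0$ modulo $\pi$, and call the bonds $n\pm l$ weak. We take $N=9l$ and fix $\delta_0$ small enough for Sec. III B to apply. Then $\delta$ is a constant and $\theta$ is of order $\epsilon^{1/2}$.

Consider a center at bond 0. The matrix $\Sigma$ is $2\times2$, with indices $\pm$ for the bonds $\pm l$. All steps of $\mathcal T$ have even length, so

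$$\Sigma_{\pm\pm}=c(x\pm l\alpha)+O(\epsilon^2).$$

Since $c$ is even, these two functions have opposite slopes $\pm c'$ near $x=0$, where $c'=c'(l\alpha)\ne0$. Each has one zero $z_\pm$, which is real.

At zeroth order in $\epsilon$, the difference $z_+-z_-$ vanishes at $r_l$ and has a non-zero derivative in $r$. The exact difference thus vanishes at some $r=r_l+O(\epsilon^2)$. For any fixed $\eta_1>0$, it stays below $\eta_1\epsilon^l$ on an interval of length of order $\epsilon^l$.

We next find the off-diagonal elements at $x=0$ and $r=r_l$. In Eq. (12), paths which turn back are of higher order in $\epsilon$. Going left, the leading path uses the steps $\mathcal T_{n,n-2}\simeq\rho^{-2}c_{n-1}$ and gives

$$\rho^{2l}\Sigma_{+-}\simeq(-1)^{l-1}\,\frac{c_{l-1}c_{l-3}\cdots c_{1-l}}{c_{l-2}c_{l-4}\cdots c_{2-l}}.\tag{20}$$

The fraction is positive, because $c_{-n}=c_n$ and $c_0=1$.

Going right, all monotone paths contribute at the same order, with

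$$\mathcal T_{nn'}\simeq(\epsilon\rho)^{n'-n}\,PC_nRC_{n+1}\cdots RC_{n'}P.$$

A path either jumps over an intermediate bond $n$, which gives a factor $C_n$, or stops there, which gives $-C_nPC_n/c_n$. Summing over these choices, we obtain

$$\Sigma_{-+}\simeq(\epsilon\rho)^{2l}\,PC_{-l}R\,\tilde C_{1-l}R\cdots\tilde C_{l-1}R\,C_lP,$$

where $\tilde C_n=C_n-C_nPC_n/c_n$. At $x=0$ we have $C_{-n}=C_n^\dagger$, $\tilde C_{-n}=\tilde C_n^\dagger$ and $\tilde C_0=Q$. The product is therefore a squared norm:

$$\Sigma_{-+}\simeq(\epsilon\rho)^{2l}\|\zeta\|^2,\qquad \zeta=R\tilde C_1R\tilde C_2\cdots R\tilde C_{l-1}R\,C_l\,1.\tag{21}$$

For $l=1$ this means $\zeta=RC_11$.

The function $\zeta(\tau)$ is not zero. The function $C_l1$ is non-zero and has zero mean, since $c_l=0$. The operator $R$ is injective on functions of zero mean. So is $\tilde C_n$, whose kernel consists of the constants, and both operators produce functions of zero mean.

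Equations (20) and (21) show that

$$\Sigma_{+-}\Sigma_{-+}=\epsilon^{2l}\big[b_l+O(|x|+|r-r_l|+\epsilon)\big],$$

where $b_l$ is non-zero and has the sign $(-1)^{l-1}$. Consequently,

$$-\det\Sigma=c'^2(x-z_+)(x-z_-)[1+O(\delta_0)]+b_l\epsilon^{2l}[1+O(\delta_0)].\tag{22}$$

For even $l$ the two zeros repel each other along the real axis. For odd $l$ they leave it.

Take $l$ odd, and let both $|z_+-z_-|$ and $|{\rm Im}\,x|$ be at most $\eta_1\epsilon^l$. For small $\eta_1$ and $\delta_0$, the real part of Eq. (22) is at least $b_l\epsilon^{2l}/4$. Hence

$$\|\Sigma^{-1}\|\le K\epsilon^{-2l}\ll\theta^{-N/2},$$

and the whole strip $|{\rm Im}\,x|\le\eta_1\epsilon^l$ is regular.

The criterion of Sec. V A now applies to all sufficiently small $\gamma$ and $E$. By compactness, one value of $\eta$ serves for the whole closed interval of frequencies. This proves (iv).

## VI. DISCUSSION

We have reduced the driven chain exactly to a static chain in momentum space, whose dressed hopping $c(x)$ controls localization. Statements (i) and (iii) together show that the largest possible inverse localization length tends to $\operatorname{arccosh}(\omega/\omega_c)$ as $\lambda\to0$. The corresponding length diverges as $(\omega-\omega_c)^{-1/2}$. This contrasts with the static model, whose localization length tends to zero as $V_0/|\gamma|\to\infty$.

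Statements (ii) and (iv) describe the re-entrance. The allowed values of $|\sin l\alpha|$ are dense in $(1/2,1)$; those for $l=1,3,5,7$ are $0.675$, $0.794$, $0.537$ and $0.887$. Choose any number of them, and choose frequencies satisfying Eq. (14) in between. For small enough $V_0/a$ and $\gamma$, a sweep of $\omega$ passes through all the chosen windows. In window $l$ there is a band with localization length at most $K\epsilon^{-l}$. At the intermediate frequencies no eigenstate has a localization length below $\exp(\lambda^{-1/8}/K)$.

These formulas can be compared with published numerics. Reference [9] uses a square pulse with $\gamma=0$, $a=\mathcal J_0/2$ and $V_0=0.05\,\mathcal J_0$, for which $\lambda$ is small. We obtain

$$\omega_c=0.297\,\pi\mathcal J_0,\qquad \omega_1\simeq0.200\,\pi\mathcal J_0.$$

That work reports a delocalization transition near $0.3\,\pi\mathcal J_0$, and a narrow region of localized rather than multifractal states near $0.2\,\pi\mathcal J_0$. Both values agree with ours, with no adjustable parameter. The re-entrant regions plotted in Ref. [10] have $\lambda$ of order one and lie outside the range of our proofs.

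Several questions remain open. We have not proved that the localization length is strictly infinite between the windows, and we have not calculated multifractal exponents. Our smallness conditions are not explicit, and the windows are established only near $E=0$ and for small $\gamma$. We also exclude a set of phases of measure zero, which contains the value $\phi=0$ used in the numerical studies.

Superconducting chains with tunable couplings have been used to observe critical states associated with hopping zeros [13]. The values of $\omega_c$ and $\omega_1$ depend, at leading order, only on the drive and on $\beta$, so they may offer a simple test in such systems.

## References

[1] M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. **64**, 139 (2015).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[4] K. Drese and M. Holthaus, Phys. Rev. Lett. **78**, 2932 (1997).

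[5] T. Shimasaki *et al.*, arXiv:2312.00976.

[6] J. Das, V. Tiwari, M. Kumar, and A. Sharma, arXiv:2604.21992.

[7] A. Soffer and W.-M. Wang, arXiv:math/0209091.

[8] R. Ducatez and F. Huveneers, arXiv:1607.07353.

[9] M. Sarkar, R. Ghosh, A. Sen, and K. Sengupta, arXiv:2102.11889.

[10] S. Aditya, K. Sengupta, and D. Sen, arXiv:2208.10853.

[11] A. Avila, S. Jitomirskaya, and C. A. Marx, Invent. Math. **210**, 283 (2017).

[12] X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, arXiv:2212.14285.

[13] W. Huang *et al.*, arXiv:2502.19185.

[14] A. Avila, Acta Math. **215**, 1 (2015).

[15] L. Ge, S. Jitomirskaya, and J. You, *Kotani theory, Puig's argument, and stability of the Ten Martini Problem*, preprint (2023).

[16] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005).

[17] J. Bourgain and S. Jitomirskaya, Invent. Math. **148**, 453 (2002).

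[18] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010), arXiv:0805.1761. For the uniformity of the smallness condition, see also arXiv:0912.3246.

[19] O. Forster, *Lectures on Riemann Surfaces* (Springer, 1981), Sec. 30.

[20] L. Ge, J. You, and Q. Zhou, arXiv:1901.04258.

[21] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators* (American Mathematical Society, 1968).
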